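\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
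\newcommand{\CC}{\mathbb C}
\newcommand{\Ad}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\nm}{|{\cdot}|}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\wt}{\widetilde}

\title{Cohomology of Hecke congruence subgroups in all codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hecke congruence subgroup $\Gamma_{0,n}(p)\leq\SL_n(\Z)$ of prime level $p$ has virtual cohomological dimension $\binom n2$. Abdelnaim and Miller proved that its rational cohomology vanishes in codimensions $1$ and $2$ once $n$ exceeds a linear function of $p$. We prove that it vanishes in every codimension $i$ for $n\geq i+6$, independently of $p$, and that the constant $6$ is optimal for each $p\geq 13$. We also treat composite levels, and at prime level we compute the cohomology in codimensions $0$, $1$ and $2$ in terms of cusp forms.
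\end{abstract}
\maketitle

\section{Introduction}

For $n\geq2$ and $N\geq 1$, the \emph{Hecke congruence subgroup} of level $N$ is
\[\Gamma_{0,n}(N)=\{g\in\SL_n(\Z)\mid g_{21}\equiv\dots\equiv g_{n1}\equiv0 \bmod N\}.\]
By Borel--Serre \cite{BS}, a finite index subgroup $\Gamma\leq\SL_n(\Z)$ has no rational cohomology above degree $\binom n2$. This paper concerns the groups $\HH^{\binom n2-i}(\Gamma;\Q)$, called the codimension-$i$ cohomology of $\Gamma$.

Church--Farb--Putman \cite{CFP} conjectured that the codimension-$i$ cohomology of $\SL_n(\Z)$ is zero for $n\geq i+2$. The cases $i=0,1,2$ are due to Lee--Szczarba \cite{LS}, Church--Putman \cite{CP} and Br\"uck--Miller--Patzt--Sroka--Wilson \cite{BMPSW}. A recent preprint of Deng \cite{Deng} proves the whole conjecture. It treats level one only.

For a prime $p$, Abdelnaim \cite{Abd} showed that the codimension-$0$ cohomology of $\Gamma_{0,n}(p)$ is zero for $n\geq(p+14)/6$. Abdelnaim--Miller \cite{AM} obtained the range $n\geq4p+5$ in codimension $1$ and the range $n\geq 7p+8$ in codimension $2$. They considered a range independent of $p$ unlikely. We show that there is such a range, in every codimension. Write $\Omega(N)$ for the number of prime factors of $N$, counted with multiplicity.

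\begin{atheorem}\label{thmA}
Let $p$ be a prime and $i\geq0$. Then $\HH^{\binom n2-i}(\Gamma_{0,n}(p);\Q)=0$ for $n\geq i+6$. More generally, for every $N\geq1$,
\[\HH^{\binom n2-i}(\Gamma_{0,n}(N);\Q)=0\qquad\text{for } n\geq i+2+4\Omega(N).\]
\end{atheorem}

Theorem \ref{general} extends this to other congruence subgroups. For instance, it gives the range $n\geq i+2+4k$ for the stabilizer of a $k$-dimensional subspace of $\mathbb F_p^n$. The range in Theorem \ref{thmA} is sharp. To state this, let $c_m=c_m(p)$ be the number of cuspidal automorphic representations of $\PGL_m$ over $\Q$ that have conductor $p$ and the infinitesimal character of the trivial representation. Thus $c_2$ is the genus of $X_0(p)$.

\begin{atheorem}\label{thmB}
The group $\HH^{\binom n2-i}(\Gamma_{0,n}(N);\Q)$ is nonzero for $n=i+1+4\Omega(N)$ in each of the following cases.
\begin{enumerate}
\item All prime factors of $N$ are at least $13$, and $i=2\Omega(N)+1$.
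\item $N=p$ is a prime with $c_3>0$ and $c_4>0$, and $i\geq0$ is different from $2$.
\end{enumerate}
\end{atheorem}

By (1), the constant $6$ cannot be lowered for any prime $p\geq13$. According to the machine computations in \cite{AGG,AGM2}, the prime $61$ satisfies the hypothesis of (2). In the codimensions studied in \cite{Abd,AM}, we determine the cohomology for all $n$.

\begin{atheorem}\label{thmC}
Let $p$ be a prime, and let $c^*$ be the number of newforms of weight $4$ on $\Gamma_0(p)$ whose central $L$-value is zero. The dimension of $\HH^{\binom n2-i}(\Gamma_{0,n}(p);\Q)$ for $i\leq 2$ is as follows.
{\small\[\begin{array}{c|c|c|c|c|c|c|c}
n&2&3&4&5&6&7&\geq8\\\hline
i=0&1+2c_2&2c_2+c_3&c_2+2c_3&c_3&0&0&0\\
i=1&1&c_3&2c_2+2c_3+2c_4+c^*&c_3+2c_4&c_4&0&0\\
i=2&0&0&1+2c_4+c^*&2c_4+c_5&c_2+3c_4+2c_5+2c^*&c_5&0
\end{array}\]}
\end{atheorem}

The columns $n\leq3$ are classical (see \cite{AGG}), and the role of $c^*$ for $(n,i)=(4,1)$ appears in work of Ash--Gunnells--McConnell \cite{AGM2,AGM3}. Abdelnaim \cite{Abd} asked for the largest $n$ with nonzero codimension-$0$ cohomology. By the first row it is $5$ if $c_3>0$, it is $4$ if $c_3=0<c_2$, and it is $2$ otherwise.

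Two points remain open. We do not know whether $c_5$ is ever nonzero, which decides whether the best range in codimension $2$ valid for all $p$ is $n\geq7$ or $n\geq8$. We also do not determine the best constant in Theorem \ref{thmA} for the five primes $p\leq11$.

\subsection*{Proof strategy.}
In place of the resolutions of the Steinberg module used in \cite{AM}, we use Franke's description of cohomology by automorphic forms \cite{Fra98}. A relevant cuspidal support is a set of cuspidal representations whose infinitesimal characters partition $\{1,\dots,n\}$. We bound $n-i$ by a sum of local contributions. An unramified cusp form contributes nothing, because its weights are far apart by a theorem of Chenevier--Lannes \cite{CL}. A ramified one contributes at most $4$, whatever its rank and weights, and at most $\Omega(N)$ of the representations are ramified.

This framework is the one Deng \cite{Deng} uses at level one. In particular, the partition of the weights, the appeal to \cite{CL} (for which Deng credits Grbac--Grobner), and the use of cuts and constant terms all occur there. The new points are the treatment of the level, the intertwining operators at ramified places, and a single estimate that covers cusp forms with no lower bound on their weights. We do not assume the results of \cite{Deng}, which we recover when $N=1$.

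\section{Construction of a filtration}

In this section, we filter the space of automorphic forms with given cuspidal support and give a criterion for a subquotient to be an induced module.

A \emph{module} of rank $n$ is a complex $(\mathfrak{gl}_n,\Or(n))\times\GL_n(\Ad_f)$-module. We write $\nm$ for $|\det|$, and $V_1\times\dots\times V_r$ for normalized induction from a block upper triangular parabolic. Put $\wt V=V\otimes\CC[\log\nm]$. We say that $V$ has \emph{weights} $S=\{s_1<\dots<s_n\}\subset\Z$ if it has a generalized infinitesimal character, with Harish-Chandra parameter $S$. The \emph{center} $s(V)$ is the mean of $S$. For example, if $J=[a,b]$ is an interval of integers, the character $\one_J=\nm^{(a+b)/2}$ of $\GL_{|J|}$ has weights $J$. We abbreviate $\one_{[t,t]}$ to $\one_t$.

\begin{definition}
For $e\in\Z/2$, let $F^e_S$ be the irreducible finite-dimensional representation of $\GL_n(\R)$ whose highest weight character is
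\[t=\mathrm{diag}(t_1,\dots,t_n)\longmapsto\sgn(\det t)^{e+s_n+1}\,|\det t|^{-(n+1)/2}\prod_j t_j^{\,j-s_j}.\]
For $V$ with weights $S$ and $i\in\Z$, set
$\cH^e_i(V)=\HH^{\binom n2-i}(\mathfrak{gl}_n,\Or(n);V\otimes F_S^e)$.
\end{definition}

As a $\GL_n(\widehat\Z)$-module, this is unchanged when $V$ is twisted by an integer power of $\nm$. If $S$ is an interval of odd length, then $-1$ acts on $F^e_S$ by $(-1)^e$. In that case,
\begin{equation}\label{sign}
\cH^1_*(V)=0\quad\text{if $-1\in\Or(n)$ acts trivially on $V$.}
\end{equation}

Let $A$ be a finite abelian group and put $\ell(A)=\Omega(|A|)$. The group $\GL_n(\widehat\Z)$ permutes the surjections $\widehat\Z^n\to A$ transitively. We write $V^A$ for the vectors fixed by the stabilizer of one such surjection, and put $V^A=0$ if there is none. For $A=0$ we write $V^\sph$.

\begin{lemma}\label{kunneth}
Let $V_1,\dots,V_r$ have disjoint sets of weights $S_1,\dots,S_r$, with union $S$. Put
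\[\inv=\#\{(a,b)\in S_j\times S_k\mid j<k,\ a<b\},\qquad e_j=e+\max S-\max S_j+\sum_{k<j}|S_k|.\]
Then
\[\cH_i^e(V_1\times\dots\times V_r)\cong\bigoplus_{i_1+\dots+i_r+\inv=i}\cH^{e_1}_{i_1}(V_1)\times\dots\times\cH^{e_r}_{i_r}(V_r),\]
naturally, and compatibly with connecting maps up to sign. Moreover, for smooth representations $W_j$ of the groups $\GL_{n_j}(\Ad_f)$,
\begin{equation}\label{level}
(W_1\times\dots\times W_r)^A\cong\bigoplus_{0=A_0\subseteq\dots\subseteq A_r=A}\ \bigotimes_jW_j^{A_j/A_{j-1}}.
\end{equation}
\end{lemma}
\begin{proof}
Let $P$ be the parabolic and $\mathfrak n$ the Lie algebra of its unipotent radical. Apply Shapiro's lemma and the Hochschild--Serre spectral sequence as in \cite[III.3]{BW}. By Kostant's theorem and Wigner's lemma, only one summand of $\HH^*(\mathfrak n;F_S^e)$ contributes. Let $s_1',\dots,s_n'$ list $S_1,\dots,S_r$ in turn, each in increasing order. The summand lies in degree $\dim\mathfrak n-\inv$, and its highest weight is that of $F^e_S$ with $t_j^{j-s_j}$ replaced by $t_j^{j-s_j'}$. Its product with $\delta_P^{1/2}$ is $\bigotimes_jF^{e_j}_{S_j}$. The first claim now follows from the K\"unneth formula.

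A surjection $\widehat\Z^n\to A$ sends the flag of $P$ to a chain $(A_j)$, and so induces surjections $\widehat\Z^{n_j}\to A_j/A_{j-1}$. Two surjections with the same chain and the same induced surjections differ by an element of the unipotent radical. Hence the $P(\widehat\Z)$-orbits of surjections are classified by their chains, and the stabilizer of a surjection maps onto the product of the stabilizers of the induced ones. Mackey's formula gives \eqref{level}.
\end{proof}

Note that $\inv=0$ and $e_j=e$ when the $S_j$ are adjacent intervals in decreasing order.

\begin{definition}
A \emph{block} is a cuspidal automorphic representation $\pi$ of some $\GL_m(\Ad)$, not necessarily unitary, with $m$ distinct integral weights $S(\pi)$. The blocks $\one_t$ are called \emph{trivial}. A \emph{support} $\cB$ is a finite set of blocks with disjoint sets of weights, and a \emph{word} is an ordering of $\cB$. A \emph{link} is a pair $(\pi,\pi\nm)$ of elements of $\cB$. A word \emph{closes} this link if $\pi$ precedes $\pi\nm$. A set $L$ of links generates an equivalence relation on $\cB$, whose classes are the \emph{segments} of $L$.
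\end{definition}

By Clozel's purity lemma \cite[Lemme 4.9]{Clo}, $S(\pi)$ is symmetric about $s(\pi)$, and $\pi_\infty\nm^{-s(\pi)}$ is induced from $\lfloor m/2\rfloor$ unitary discrete series of $\GL_2(\R)$ and, for $m$ odd, a character of order at most $2$. By M\oe glin--Waldspurger \cite{MW89}, a segment $\{\pi,\dots,\pi\nm^{k-1}\}$ is the cuspidal support of a unique twist $\Pi$ of a discrete automorphic representation, and every discrete representation arises in this way from a cuspidal one. The only cuspidal constant term of $\Pi$ is an embedding $\Pi\subseteq\pi\times\dots\times\pi\nm^{k-1}$. We identify a segment with $\Pi$. The segments of trivial blocks are the characters $\one_J$.

\begin{lemma}\label{speh}
Put $\beta(m)=\lfloor m^2/4\rfloor-m+1$. If $\Pi$ is a segment of $k$ blocks of rank $m$, then $\cH^e_i(\wt\Pi)$ is a multiple of $\Pi_f$, and it is zero unless
\[i\geq k\beta(m)+\binom k2\binom m2-(k-1).\]
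For $k=1$, the multiplicity of $\Pi_f$ in $\cH^e_{\beta(m)+j}(\wt\Pi)$ is $\binom{\lfloor(m-1)/2\rfloor}{j}$. This holds for both values of $e$ if $m$ is even. If $m$ is odd, it holds for one value and the groups vanish for the other.
\end{lemma}
\begin{proof}
The polynomial factor has the effect of replacing $\mathfrak{gl}$ by $\mathfrak{sl}$. Up to twist, $\Pi_\infty$ is the cohomological unitary representation attached to the Levi subgroup $\GL_k(\CC)^{\lfloor m/2\rfloor}$, with an extra factor $\GL_k(\R)$ for $m$ odd \cite{Speh}. By \cite{VZ}, its cohomology lies in degrees from $\rho$ to $\binom{mk+1}2-1-\rho$, where $2\rho$ is the codimension of the symmetric space of this subgroup. Here $\rho=k\lfloor m^2/4\rfloor+\binom k2\binom m2$, so $i\geq\rho+1-mk$ is the stated bound. The case $k=1$ is \cite[Lemme 3.14]{Clo}.
\end{proof}

Let $\cA_\cB$ be the module of automorphic forms with cuspidal support $\cB$, where we allow polynomials in $\log\nm$. Each word $w=(\pi_1,\dots,\pi_r)$ gives a component of the cuspidal constant term,
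\[\CT_w\colon\cA_\cB\to\wt\pi_1\times\dots\times\wt\pi_r,\]
and these maps are jointly injective \cite[I.3, III.3]{MW95}. For a surjection $\varphi\colon\Z^n\to A$, let $\Gamma_n(\varphi)=\{g\in\SL_n(\Z)\mid\varphi g=\varphi\}$. Inverse transpose carries $\Gamma_{0,n}(N)$ to a group containing $\Gamma_n(\varphi)$ for a surjection $\varphi\colon\Z^n\to\Z/N$. In our notation, Franke's comparison theorem reads as follows.

\begin{theorem}[{\cite[Theorem 18]{Fra98}, \cite{FS}}]\label{franke}
The group $\HH^{\binom n2-i}(\Gamma_n(\varphi);\CC)$ is a direct summand of $\bigoplus_e\bigoplus_\cB\cH_i^e(\cA_\cB)^A$, where $\cB$ runs over the supports with weights $[1,n]$. For $A=\Z/N$, the sum of the terms for which $\cB$ has unramified central character is isomorphic to $\HH^{\binom n2-i}(\Gamma_{0,n}(N);\CC)$.
\end{theorem}

For each set $L$ of links, fix an ordering $\Pi_1,\dots,\Pi_r$ of its segments by weakly decreasing center. Put $\cI_L=\wt\Pi_1\times\dots\times\wt\Pi_r$. Listing each segment in increasing order gives a word $w_L$. It closes exactly the links in $L$, and $\cI_L$ embeds in the target of $\CT_{w_L}$.

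For $\phi\in\Pi_1\times\dots\times\Pi_r$, let $\phi_\lambda$ be the corresponding flat section of $\Pi_1\nm^{\lambda_1}\times\dots\times\Pi_r\nm^{\lambda_r}$, and let $E(\phi,\lambda)$ be its Eisenstein series. The derivatives $\partial_\lambda^\alpha\phi_\lambda|_{\lambda=0}$ span $\cI_L$. Franke's \emph{main value} is the linear map $E_L\colon\cI_L\to\cA_\cB$ that sends this derivative to the constant Laurent coefficient of $\partial^\alpha_\lambda E(\phi,\lambda)$ along a fixed generic line through $0$.

\begin{theorem}[{\cite[Theorem 14]{Fra98}; see also \cite[Theorem 4]{Gro}}]\label{span}
We have $\cA_\cB=\sum_LE_L(\cI_L)$.
\end{theorem}

Franke's statement is that the quotients of a finite filtration of $\cA_\cB$ are spanned by main values attached to discrete representations of Levi subgroups with dominant exponent, one from each conjugacy class. By \cite{MW89}, these classes correspond to the sets $L$.

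The cuspidal constant term of $E(\phi,\lambda)$ is a sum of intertwining operators applied to $\phi_\lambda$, one for each shuffle of the increasing words of the segments \cite[II.1.7, IV.1]{MW95}. Different words have different infinitesimal characters, so these terms do not mix when we take Laurent coefficients. Therefore:
\begin{enumerate}
\item[(E1)] $\CT_wE_L=0$ unless $w$ closes every link in $L$.
\item[(E2)] $\CT_{w_L}E_L$ is the identity of $\cI_L$.
\item[(E3)] Suppose $w$ is obtained from $w_L$ by permuting segments, and the corresponding operator $M(\lambda)$ is holomorphic at $0$. Then $\CT_wE_L$ sends $\partial^\alpha_\lambda\phi_\lambda|_0$ to $\partial_\lambda^\alpha(M(\lambda)\phi_\lambda)|_0$.
\end{enumerate}

\begin{lemma}\label{cube}
Let $\cU$ be a family of sets of links that is closed under passing to supersets. Let $\cA_\cU\subseteq\cA_\cB$ be the intersection of the kernels of the $\CT_w$ for which the set of links closed by $w$ is not in $\cU$. Then $\cA_\cU=\bigoplus_{L\in\cU}E_L(\cI_L)$ as vector spaces.
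\end{lemma}
\begin{proof}
One inclusion is (E1). Let $\psi=\sum_L E_L(\psi_L)$, and let $L$ be minimal with $\psi_L\neq0$. By (E1) and (E2), $\CT_{w_L}\psi=\psi_L\neq 0$. So the sum in Theorem \ref{span} is direct. If $\psi\in\cA_\cU$, then every such minimal $L$ lies in $\cU$, and hence so does every $L$ with $\psi_L\ne0$.
\end{proof}

For disjoint sets of links $X$ and $Y$, define $\cA_\cB(X,Y)=\cA_\cU/\cA_{\cU'}$, where $\cU=\{L\supseteq X\}$ and $\cU'=\{L\in\cU\mid L\cap Y\neq\emptyset\}$. We call the links in $X$ \emph{closed} and those in $Y$ \emph{open}. This module is filtered by $|L|$, and its associated graded is the sum of the $\cI_L$ with $L\supseteq X$ and $L\cap Y=\emptyset$. For any further link $y$, there is an exact sequence
\begin{equation}\label{ses}
0\to\cA_\cB(X\cup\{y\},Y)\to\cA_\cB(X,Y)\to\cA_\cB(X,Y\cup\{y\})\to0.
\end{equation}

We say that two segments $\Pi,\Pi'$ \emph{commute} if the global intertwining operator $\Pi\nm^z\times\Pi'\to\Pi'\times\Pi\nm^z$ is holomorphic and invertible at $z=0$. This relation is symmetric by the functional equation. Segments with equal centers commute, since the operator is then holomorphic and unitary on the imaginary axis.

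\begin{lemma}\label{factor}
Let $\cB=\cB_1\sqcup\dots\sqcup\cB_r$. Assume the following.
\begin{enumerate}
\item Every link $(\pi,\pi\nm)$ between different parts lies in $Y$, and $\pi\nm$ is in the earlier part.
\item Let $L\supseteq X$ be disjoint from $Y$, and let $\Pi\subseteq\cB_j$ and $\Pi'\subseteq\cB_k$ be segments of $L$ with $j<k$ and $s(\Pi)<s(\Pi')$. Then $\Pi$ and $\Pi'$ commute.
\end{enumerate}
Then $\cA_\cB(X,Y)\cong\cA_{\cB_1}(X_1,Y_1)\times\dots\times\cA_{\cB_r}(X_r,Y_r)$, where the subscript $j$ denotes the links within $\cB_j$.
\end{lemma}
\begin{proof}
A component of the constant term gives a map $\cA_\cB\to\cA_{\cB_1}\times\dots\times\cA_{\cB_r}$. It is compatible with $\CT_w$ whenever $w$ is a concatenation of words of $\cB_1,\dots,\cB_r$. By (1), such a word closes no link between different parts. The proof of Lemma \ref{cube} applies to the target, so we obtain a filtered map between the modules in the statement.

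On the graded piece $\cI_L$, this map is $\CT_wE_L$ with $w=w_{L_1}\cdots w_{L_r}$. By (2), one passes from $w_L$ to $w$ by repeatedly exchanging adjacent commuting segments. So $M(\lambda)$ is holomorphic and invertible at $0$. By (E3), $\cI_L\to\cI_{L_1}\times\dots\times\cI_{L_r}$ is triangular with respect to the order of derivatives, with $M(0)$ on the diagonal. It is therefore bijective.
\end{proof}

\section{The trivial cuspidal support}

In this section, $I$ is an interval of $m$ integers and $\cA_I$ is the module with support $\{\one_t\mid t\in I\}$. We identify the link $(\one_t,\one_{t+1})$ with the half-integer $t+\frac12$ and call it a \emph{cut} of $I$. The description of the cohomology of $\cA_I$ by compact duals and generalized Steinberg representations goes back to Franke \cite{Fra08}. We derive the version that we need.

Let $e\in\{0,1\}$, and let $Q^e_m$ be the dual of the $\sgn^e$-eigenspace of $\Or(m)$ in
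\[\HH^*(\mathfrak{sl}_m,\SO(m);\CC)=\HH^*(\SU(m)/\SO(m);\CC).\]
Recall that the invariant part is the exterior algebra on the classes $\operatorname{tr}(X^{4k+1})$ with $3\leq2k+1\leq m$. The anti-invariant part is zero for $m$ odd. For $m$ even, it is free over the invariant part on the Euler class, of degree $m$. Under block sum the trace classes are additive and the Euler class is multiplicative. Hence $Q^e_m$ has a basis
\[q_{m,T},\qquad T\subseteq\{1,\dots,\lfloor(m-1)/2\rfloor\},\qquad\deg q_{m,T}=em+\sum_{k\in T}(4k+1),\]
where $m$ must be even if $e=1$. The transpose of restriction is a product, with $q_{m,T}\,q_{m',T'}=\pm q_{m+m',T\cup T'}$ if $T\cap T'=\emptyset$ and $q_{m,T}\,q_{m',T'}=0$ otherwise.

A set $Z$ of cuts divides $I$ into intervals. Let $m_1,\dots,m_r$ be their lengths, from the highest interval to the lowest. Let $P_Z$ be the corresponding parabolic and put $\cF_Z=C^\infty(P_Z(\Ad_f)\backslash\GL_m(\Ad_f))$.

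\begin{lemma}\label{d1}
The filtration by $|L|$ gives a spectral sequence converging to $\cH^e_*(\cA_I(\emptyset,Y))^A$, with
\[E^1=\bigoplus_{Z\supseteq Y}(\cF_Z^A)^*\otimes Q^e_{m_1}\otimes\dots\otimes Q^e_{m_r}.\]
An element of degree $d$ has $i=d+r-m$. The differential $d^k$ lowers $i$ by $1$ and $r$ by $k$. The differential $d^1$ is a sum over $y\in Z\setminus Y$. Up to nonzero scalars depending on the degrees, the term for $y$ is the transpose of $\cF_{Z\setminus\{y\}}\subseteq\cF_Z$ tensored with the product of the two factors adjacent to $y$.
\end{lemma}
\begin{proof}
Take $Z$ to be the complement of $L$. Up to twist, the product of the segments of $L$ is the module of densities on $P_Z(\Ad)\backslash\GL_m(\Ad)$, whose finite part is dual to $\cF_Z$. For an interval $J$ we have $\one_J\otimes F_J^e=\sgn^{e+|J|+1}$ at the real place, and the orientation character is $\sgn^{|J|+1}$. So Poincar\'e duality identifies $\cH^e_i(\wt\one_J)$ with the part of $Q^e_{|J|}$ of degree $i+|J|-1$. Lemma \ref{kunneth} now gives $E^1$.

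By Lemma \ref{cube}, $d^1$ is a sum of connecting maps of sequences \eqref{ses}. By Lemmas \ref{factor} and \ref{kunneth}, it suffices to compute them when $Z=\{y\}$. After twisting and discarding the central variable, the sequence is
\[0\to\CC\to\cA'\to\cD[h]\to0,\]
where $\cD$ is the module of densities for the maximal parabolic $P=P_Z$ and $h$ is the remaining logarithmic variable. For $\phi\in\cD$, the series $E(\phi,z)$ has at most a simple pole at $0$, with residue $C\int\phi$ for a constant $C\neq0$ \cite{Lan}. Thus $\phi h^k\mapsto\partial_z^k(zE(\phi,z))|_{z=0}$ is a module map $\cD[h]\to\cA'$. It maps the sequence
\[0\to\cD\to\cD[h]\xrightarrow{\partial_h}\cD[h]\to0\]
to the previous one, by $C\int$ on the left and by the identity on the right.

Under Shapiro's lemma, the cohomology of $\cD[h]$ is spanned by classes $\phi_f\otimes\eta\wedge\mathrm{vol}_{\mathfrak n}$, where $\eta$ is a class of $\mathfrak{sl}_{m_1}\times\mathfrak{sl}_{m_2}$. The connecting map of the second sequence is the wedge product with $\pm dh$. Under Poincar\'e duality, $\int$ is the transpose of the inclusion of the constants in the functions on $P(\Ad)\backslash\GL_m(\Ad)$, and this inclusion induces restriction of invariant forms to $P$. Hence the image of our class pairs with an invariant form $\omega$ to give
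\[\pm C\Big(\int\phi_f\Big)\,\eta\wedge\omega|_{\mathfrak{sl}_{m_1}\times\mathfrak{sl}_{m_2}}.\]
This is the stated formula.
\end{proof}

\begin{lemma}\label{steinberg}
There are $\GL_m(\widehat\Z)$-submodules $W_Z\subseteq\cF_Z$ such that $\cF_Z=\bigoplus_{Z'\subseteq Z}W_{Z'}$ for all $Z$. We have $W_Z^A=0$ if $|Z|>\ell(A)$. Also $W_\emptyset=\CC$, and $\dim W_Z^{\Z/p}=1$ if $|Z|=1$.
\end{lemma}
\begin{proof}
At each prime $v$, the composition factors of $\cF_{Z,v}$ are the generalized Steinberg representations $\cF_{Z',v}/\sum_{Z''\subsetneq Z'}\cF_{Z'',v}$ with $Z'\subseteq Z$, each occurring once \cite[X.4]{BW}. Choose a $\GL_m(\Z_v)$-stable complement $W_{Z,v}$ to $\sum_{Z'\subsetneq Z}\cF_{Z',v}$ in $\cF_{Z,v}$. The $W_{Z',v}$ with $Z'\subseteq Z$ span $\cF_{Z,v}$, and their sum is direct by a count of $\GL_m(\Z_v)$-multiplicities. Let $W_Z$ be the sum of the products $\bigotimes_vW_{Z_v,v}$ with $\bigcup_v Z_v=Z$ and almost all $Z_v$ empty.

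By \eqref{level}, $\cF_Z^A$ is the space of functions on a set of chains $A_1\subseteq\dots\subseteq A_{r-1}$ of subgroups of $A$. For each chain $(C_j)$ in this set, consider the indicator function of the condition ``$A_j\supseteq C_j$ for all $j$''. These functions form a basis by triangularity. Each depends only on the $A_j$ with $C_j\neq C_{j-1}$, where $C_0=0$. So each lies in some $\cF_{Z'}$ with $|Z'|\leq\ell(A)$. Finally, $\dim\cF_Z^{\Z/p}=2$ if $|Z|=1$.
\end{proof}

\begin{proposition}\label{trivial}
Let $I$ be an interval of $m\geq 1$ integers.
\begin{enumerate}
\item $\cH_i^e(\cA_I(X,Y))^A=0$ for $i<m-1-\ell(A)-|Y|-2|X|$.
\item Let $i\leq2$. Then $\cH^e_i(\cA_I)^\sph$ is one-dimensional for $(m,i)=(1+e,e)$ and zero otherwise. The group $\cH^e_i(\cA_I)^{\Z/p}$ is one-dimensional for $(m,i)=(1+e,e)$ and $(2+2e,2e)$, and zero otherwise.
\item $\cH^0_{m-1}(\cA_I)^\sph\neq0$ for $m\notin\{2,3,5\}$.
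\end{enumerate}
\end{proposition}
\begin{proof}
First let $X=\emptyset$. By Lemmas \ref{d1} and \ref{steinberg}, $(E^1,d^1)$ is a direct sum of complexes indexed by the sets $Z'$ with $|Z'|\leq\ell(A)$, each occurring $\dim W_{Z'}^A$ times. The complex for $Z'$ has a basis of symbols $[u_1|\dots|u_r]$, where each $u_j$ is some $q_{m_j,T}$ and there is a bar at every cut in $Z'\cup Y$. The differential removes one of the other bars and multiplies the adjacent entries, with a nonzero coefficient.

We simplify this complex in the manner of Anick's resolution \cite{Ani}. Call $\sigma=q_{1+e,\emptyset}$ and the elements $v_T=q_{2\max T+1+e,T}$ with $T\neq\emptyset$ \emph{letters}. Up to sign, each entry is uniquely $\sigma^a$ or $v_T\sigma^a$, so each symbol spells a string of letters. Removing a bar in front of an entry $\sigma^a$ preserves the string. Removing any other bar gives zero, or lowers the number of letters $v_T$, or moves one such letter to the left. We may therefore filter by strings.

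For a fixed string, bars are compulsory at $Z'\cup Y$ and in front of each noninitial $v_T$, and optional between all other adjacent letters. If there is an optional bar, the graded piece is the cone of an isomorphism. So only the \emph{critical} symbols remain: those whose entries are single letters, with $\sigma$ occurring only at the start or directly after a cut in $Z'\cup Y$.

An entry of rank $m_j$ and degree $d_j$ contributes $d_j+1-2m_j$ to $i-m$. This is $-1$ for $\sigma$ and is nonnegative for $v_T$. Hence critical symbols have $i\geq m-1-|Z'\cup Y|$, which proves (1) for $X=\emptyset$. The general case follows by induction on $|X|$ from the exact sequence
\[\cH^e_{i+1}(\cA_I(X,Y\cup\{y\}))\to\cH^e_i(\cA_I(X\cup\{y\},Y))\to\cH^e_i(\cA_I(X,Y)).\]

The letter $\sigma$ contributes $e$ to $i$, and each $v_T$ contributes at least $3$. So the critical symbols in (2) are $[\sigma]$ and, at level $p$, also $[\sigma|\sigma]$. The only other critical symbol with the same $(m,e)$ as one of these is $[v_{\{1\}}]$ for $(m,e)=(4,1)$. It has $i=6$, so there are no differentials, and (2) follows.

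For (3), the case $m=1$ is contained in (2). Otherwise write $m=3s+1+2t$ with $s\geq1$ and $0\leq t\leq2$. The critical symbol $[\sigma|v_{\{1+t\}}|v_{\{1\}}|\dots|v_{\{1\}}]$ with $s+1$ entries has $i=m-1$. This is the least possible value, so the symbol supports no differential. It could only be hit from critical symbols with $i=m$ and at least $s+2$ entries. For $e=0$, a letter $v_T$ contributes either $0$ or at least $5$ to $i-m$. Such a symbol therefore contains no $\sigma$, and has rank at least $3s+6>m$. So there is none.
\end{proof}

Classes in the degrees occurring in (3) are familiar from the Hopf algebra structure on the Steinberg homology of $\GL_n(\Z)$; see \cite{AMP,BCGP}.

\section{Intertwining operators}

In this section, we give conditions under which a trivial segment commutes with a block. The argument is in the spirit of \cite[\S I]{MW89}. For $J=[a,b]$, write $\langle J\rangle$ for the open real interval $(a-\frac12,b+\frac12)$, and call $a-\frac12$ and $b+\frac12$ the \emph{ends} of $J$. We say that $J$ lies in the \emph{middle gap} of a block if half of the weights of the block are below $J$ and half are above.

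\begin{lemma}\label{commute}
Let $J$ be an interval with ends $x<y$ that lies in the middle gap of a block $\pi$ with center $s$. Then $\one_J$ and $\pi$ commute in each of the following cases.
\begin{enumerate}
\item $\pi$ is unramified, $|x-s|\geq1$ and $|y-s|\geq1$.
\item $\pi$ has rank $2$ and $x<s<y$.
\end{enumerate}
If $\one_J$ commutes with all blocks of a segment $\Pi$, then it commutes with $\Pi$.
\end{lemma}
\begin{proof}
The embedding $\Pi\subseteq\pi\times\dots\times\pi\nm^{k-1}$ is compatible with the intertwining operators in both directions. This gives the last claim.

Twist so that $s=0$. Then $J=[a,b]$ with $a,b\in\frac12\Z$. In case (1) we have $a,-b\notin\{\frac12,1\}$, and in case (2) we have $a\leq0\leq b$. Call a meromorphic family a \emph{unit} if it is holomorphic and invertible at $z=0$. The operator $M(z)\colon\one_J\nm^z\times\pi\to\pi\times\one_J\nm^z$ is a restriction of the composite of the operators for $\nm^{t+z}\times\pi$ with $t\in J$. Their normalizing factors telescope, so
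\[M(z)=\frac{\Lambda(a+z,\pi^\vee)}{\Lambda(b+1+z,\pi^\vee)}\bigotimes_vR_v(z),\qquad R_v(z)=\frac{L(b+1+z,\pi_v^\vee)}{L(a+z,\pi^\vee_v)}M_v(z).\]
Almost every $R_v(z)$ preserves the normalized spherical vector. The completed $L$-function $\Lambda$ is entire, and it has no zeros outside the open critical strip \cite{JS76}. Since $a\ne\frac12$ and $b+1\neq\frac12$, the scalar factor is a unit. It remains to show that each $R_v$ is a unit.

Let $v=\infty$. Then $\pi_\infty$ is induced from discrete series $D$ with parameters $\pm w$, where $w>|t|$ for all $t\in J$. By Speh's criterion \cite[Theorem 2]{Pra}, $\nm^t\times D$ is irreducible. Normalized operators for tempered data are holomorphic and nonzero in the closed positive chamber \cite[I.1]{MW89}. Hence the normalized operator for $\nm^{t+z}\times D$ is a unit if $t\geq0$. For $t<0$, apply this to its inverse. Thus $R_\infty$ is a unit.

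Let $v$ be finite. For a character $\mu$ of $\Q_v^\times$, define $R(z;\mu)$ like $R_v(z)$, with $\mu$ in place of $\pi_v$. We claim that it is a unit if $\mu\neq\nm^{a-1},\nm^{b+1}$. If $\mu$ is ramified, each of the $\GL_2$-operators of which it is composed is a unit. If $\mu$ is unramified, $R(z;\mu)$ preserves the spherical vector, and $\one_J\times\mu$ is irreducible \cite[Theorem 4.2]{Zel}. The leading coefficient at a pole would be a nonzero intertwiner killing the spherical vector. So there is no pole, and the value at $0$ is nonzero, hence invertible. This proves the claim. There are now three cases.

\noindent\textbf{Case 1.} $\pi_v=\mu_1\times\dots\times\mu_m$. The exponents of the $\mu_j$ lie in $(-\frac12,\frac12)$ by \cite{JS81}, while $|a-1|\geq\frac12$ and $|b+1|\geq\frac12$. So $R_v$ is a composite of the units $R(z;\mu_j)$.

\noindent\textbf{Case 2.} $\pi$ has rank $2$ and $\pi_v\subset\mu\nm^{1/2}\times\mu\nm^{-1/2}$ is special, with $\mu$ unitary. Here $a\leq0\leq b$, so both $R(z;\mu\nm^{\pm1/2})$ are units. The operator $R_v(z)$ is the restriction of their composite, multiplied by the unit $L(a-\frac12+z,\mu^{-1})/L(b+\frac12+z,\mu^{-1})$.

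\noindent\textbf{Case 3.} $\pi$ has rank $2$ and $\pi_v$ is supercuspidal. The $L$-factors are $1$, and the operator exchanging supercuspidal representations of different ranks is entire and invertible.
\end{proof}

\section{Vanishing of the codimension-\texorpdfstring{$i$}{i} cohomology of \texorpdfstring{$\Gamma_{0,n}(N)$}{Hecke subgroups}}

In this section, we prove Theorem \ref{thmA}. Fix a support $\cB$ with weights $[1,n]$, and suppose that
\[\cH_i^e(\cA_\cB)^A\neq0.\]
Our goal is a lower bound for $i$. Call $t\in[1,n]$ \emph{trivial} if $\one_t\in\cB$. A \emph{run} is a maximal interval of trivial integers. The first step is to replace $\cA_\cB$ by an induced module while giving up few cuts.

\begin{proposition}\label{freeze}
There are disjoint sets of links $X,Y$ with $\cH^e_i(\cA_\cB(X,Y))^A\neq0$, and integers $\kappa_\pi\geq0$ for the nontrivial blocks $\pi$, with the following properties.
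\begin{enumerate}
\item $\cA_\cB(X,Y)$ is the product, in some order, of the modules $\wt\Pi$ for the nontrivial segments $\Pi$ of $X$ and of the modules $\cA_{I'}(X_{I'},\emptyset)$. Here $I'$ ranges over the intervals into which $Y$ divides the runs, and $X_{I'}$ is the set of cuts of $I'$ in $X$.
\item The number of cuts in $X\cup Y$ is at most $\sum_\pi\kappa_\pi$.
\item If $\kappa_\pi>0$, then the middle gap of $\pi$ contains a run $I$ with $\kappa_\pi\leq|I|-1$. If moreover $\pi$ has rank $2$, then $2\kappa_\pi\leq|I|$.
\item If $\pi$ is unramified, then $\kappa_\pi\leq2$, and $\kappa_\pi\leq1$ in rank $2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with $X=Y=\emptyset$. By \eqref{ses}, any further link can be added to one of $X$ and $Y$ so that $\cH^e_i(\cA_\cB(X,Y))^A$ remains nonzero. We call this \emph{freezing} the link. We freeze links in three stages.

First, freeze all links between nontrivial blocks. This determines the nontrivial segments. Let $\Pi$ be one of them, with blocks of rank $m$, and suppose that $s(\Pi)\in\langle I\rangle$ for a run $I$. The weights of $\Pi$ form $m$ intervals of equal length, are symmetric about $s(\Pi)$, and avoid $I$. So $m$ is even and $I$ lies in the middle gap of every block of $\Pi$. Call $\Pi$ \emph{small} if it is a single ramified block of rank $2$.

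Second, consider each $\Pi$ that is not small and has $s(\Pi)\in\langle I\rangle$ for a run $I$. Freeze the cuts of $I$ that lie in
\[U_\Pi=\begin{cases}\bigcup_{\pi\in\Pi}(s(\pi)-1,s(\pi)+1)&\text{if $\Pi$ is unramified},\\ \R&\text{if $\Pi$ is ramified}.\end{cases}\]
This is an interval symmetric about $s(\Pi)$. The cuts that are now open divide the runs into intervals, which we call \emph{pieces}.

Third, consider each small $\Pi$ whose center $s$ lies strictly between the ends $u<v$ of a piece. Freeze the remaining cuts in $(u,s]$ if $s\leq(u+v)/2$, and those in $[s,v)$ otherwise. There are at most $(v-u)/2$ such cuts.

For $\pi\in\Pi$, put $\kappa_\pi=0$ unless $s(\Pi)\in\langle I\rangle$ for a run $I$. In that case, put
\[\kappa_\pi=\begin{cases}\#\{\text{cuts $y$ of $I$ with }|y-s(\pi)|<1\}&\text{if $\pi$ is unramified},\\ \lfloor|I|/2\rfloor&\text{if $\pi$ is ramified of rank $2$},\\ |I|-1&\text{if $\pi$ is ramified of rank at least $4$}.\end{cases}\]
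Properties (2) and (3) follow, using $2\lfloor|I|/2\rfloor\geq|I|-1$ for ramified segments with several blocks of rank $2$. An unramified block of rank $2$ comes from a modular form of even weight, so its center lies in $\frac12+\Z$. This gives (4).

It remains to prove (1). Call the open cuts and the ends of the runs \emph{walls}. Define a weakly increasing function $\theta\colon\R\to\R$ as follows. If $u<s<v$ for the ends $u,v$ of a piece, let $\theta(s)$ be the largest wall $\leq s$ when $s\leq(u+v)/2$, and the smallest wall $\geq s$ otherwise. For all other $s$, let $\theta(s)=s$. No value of $\theta$ lies in any $\langle I'\rangle$. Label each $I'$ by its center and each nontrivial $\Pi$ by $\theta(s(\Pi))$. Order these parts by decreasing label, breaking ties by decreasing center.

We check the hypotheses of Lemma \ref{factor}. The intervals $I'$ occur in decreasing order, and so do the centers of the nontrivial segments. This gives the first hypothesis. For the second, it leaves only pairs consisting of a nontrivial $\Pi$, with center $s$, and a segment $\one_J$ of $L$ whose center lies strictly between $\theta(s)$ and $s$. By symmetry, assume that $u<s\leq(u+v)/2$ for the ends $u,v$ of a piece. The ends $x<y$ of $J$ are not in $X$, and they satisfy
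\[u\leq\theta(s)\leq x<y\leq v,\qquad x+y<2s.\]

Suppose that $\Pi$ is small. If $y\leq s$, then $y$ was frozen and so is a wall, which contradicts the definition of $\theta(s)$. Hence $x<s<y$, and Lemma \ref{commute}(2) applies.

Suppose that $\Pi$ is not small. All cuts in $(u,v)\cap U_\Pi$ are closed. If $u\in U_\Pi$, then all cuts in $(u,2s-u)$ are closed. This gives $y\geq2s-u$, which contradicts $x+y<2s$. So $u\notin U_\Pi$, and in particular $\Pi$ is unramified. Since $v-s\geq s-u$, we also have $v\notin U_\Pi$. Thus $x,y\notin U_\Pi$, and Lemma \ref{commute}(1) applies to every block of $\Pi$.
\end{proof}

We next attach some numbers to a nontrivial block $\pi$ of rank $m$. Call an integer \emph{interior} to $\pi$ if it lies between $\min S(\pi)$ and $\max S(\pi)$ and is not in $S(\pi)$.
\begin{itemize}
\item $\tau_\pi$ is the number of trivial interior integers, and $\nu_\pi$ is the number of other interior integers.
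\item $g_\pi$ is the number of $t\in S(\pi)$ such that $t+1$ is trivial and interior.
\item $d_\pi$ is the sum, over all trivial $t$, of $\min\big(\#\{a\in S(\pi)\mid a<t\},\#\{a\in S(\pi)\mid a>t\}\big)$.
\end{itemize}
Then $d_\pi\geq\tau_\pi\geq g_\pi$ and $g_\pi\leq m-1$. Put
\[\epsilon(\pi)=\lfloor m^2/4\rfloor-2m+\tfrac12\nu_\pi+d_\pi-g_\pi-2\kappa_\pi.\]

\begin{lemma}\label{count}
Let $\ell'$ be the number of ramified blocks of $\cB$. Then $\ell'\leq\ell(A)$ and
\[i\geq n-1-(\ell(A)-\ell')+\sum_\pi\epsilon(\pi).\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{kunneth} to the product in Proposition \ref{freeze}(1), with factors $V_j$. We obtain $i=\inv+\sum_j i_j$ and subquotients $B_j$ of $A$ such that $\cH^{e_j}_{i_j}(V_j)^{B_j}\neq0$ and $\sum_j\ell(B_j)=\ell(A)$. A segment of $k$ ramified blocks embeds in their product, so \eqref{level} forces $\ell(B_j)\geq k$ for this factor. Hence $\ell'\leq\ell(A)$, and the groups $B_j$ belonging to the intervals $I'$ have total length at most $\ell(A)-\ell'$.

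Let $n_0$ be the number of trivial integers, $r_0$ the number of runs, and $r_1$ the number of closed links between nontrivial blocks. By Propositions \ref{trivial}(1) and \ref{freeze}(2), the intervals contribute at least
\[n_0-r_0-2\sum_\pi\kappa_\pi-(\ell(A)-\ell')\]
to $i$. By Lemma \ref{speh}, the nontrivial segments contribute at least $\sum_\pi\beta(m_\pi)-r_1$, where $m_\pi$ is the rank of $\pi$, plus $\binom m2$ for each pair of blocks of rank $m$ in a common segment.

Whatever the order of the factors, the pairs formed by a weight of $\pi$ and a trivial integer contribute at least $d_\pi$ to $\inv$. For nontrivial blocks $\pi\neq\pi'$, let $\nu(\pi,\pi')$ be the number of weights of $\pi'$ interior to $\pi$. If they are in different segments, their weights contribute at least $\max(\nu(\pi,\pi'),\nu(\pi',\pi))$ to $\inv$, as one sees by comparing with the extreme weights of each block. If they are in the same segment, then $\nu(\pi,\pi')=\nu(\pi',\pi)=m-1\leq\binom m2$. So the pairs of nontrivial blocks contribute at least $\frac12\sum_\pi\nu_\pi$ in total. Since $n=n_0+\sum_\pi m_\pi$,
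\begin{equation}\label{raw}
i\geq n-r_0-r_1-(\ell(A)-\ell')+\sum_\pi\big(\epsilon(\pi)+g_\pi+1\big).
\end{equation}
Send each run not containing $1$ to the integer just below it, and each closed link $(\pi,\pi\nm)$ of nontrivial blocks to $\max S(\pi)$. This map is injective. Each value is either the largest weight of a nontrivial block or is counted by some $g_\pi$. Hence $r_0+r_1\leq1+\sum_\pi(g_\pi+1)$, and the lemma follows.
\end{proof}

For the unramified blocks we use the following consequence of the classification of level one algebraic cusp forms of motivic weight at most $22$.

\begin{theorem}[{\cite[Theorem F]{CL}}]\label{CL}
An unramified block $\pi$ of rank $m\geq2$ has $\max S(\pi)-\min S(\pi)\geq11$. If $m\geq3$, this difference is at least $19$.
\end{theorem}

\begin{lemma}\label{local}
Every nontrivial block has $\epsilon(\pi)\geq-4$. If $\pi$ is unramified, then $\epsilon(\pi)\geq0$.
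\end{lemma}
\begin{proof}
We drop the subscript $\pi$. The number $\lfloor m^2/4\rfloor-2m$ is at least $-4$, and it equals $-3$ for $m=2$. If $\kappa>0$, let $I$ be the run in Proposition \ref{freeze}(3). Then $m$ is even, and $d\geq\tau+|I|$ if $m\geq4$.

\noindent\textbf{Case 1.} $\pi$ is ramified. If $\kappa=0$, the claim follows from $d\geq g$. If $\kappa>0$ and $m=2$, then $d\geq|I|\geq2\kappa$ and $g\leq1$, so $\epsilon\geq-4$. Suppose that $\kappa>0$ and $m\geq4$. Since $g$ is at most the number of interior runs, $g\leq\tau-|I|+1$. Therefore
\[d-g-2\kappa\geq(\tau+|I|)-(\tau-|I|+1)-2(|I|-1)=1.\]

\noindent\textbf{Case 2.} $\pi$ is unramified and $m=2$. By Theorem \ref{CL}, $\tau+\nu\geq10$. Thus
\[\epsilon\geq-4+\tfrac12\nu+\tau-2\kappa\geq1+\tfrac12\tau-2\kappa.\]
This is nonnegative, because $\kappa\leq1$, and $\tau\geq2$ if $\kappa=1$.

\noindent\textbf{Case 3.} $\pi$ is unramified and $m\geq3$. By Theorem \ref{CL}, $\tau+\nu\geq20-m$. We have $d-2\kappa\geq\tau-1$, because $\kappa\leq2$, and $d\geq\tau+\kappa+1$ if $\kappa>0$. Also $2g\leq\tau+m-1$. Hence
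\[\epsilon\geq\lfloor m^2/4\rfloor-2m-1+\tfrac12(\tau+\nu)-\tfrac12(m-1)\geq\lfloor(m-6)^2/4\rfloor+\tfrac12.\]
These are all the cases, since unramified blocks of rank $1$ are trivial.
\end{proof}

\begin{theorem}\label{general}
Let $\varphi\colon\Z^n\to A$ be a surjection onto a finite abelian group, and let $\Gamma_n(\varphi)\leq\Gamma\leq\SL_n(\Z)$. Then $\HH^{\binom n2-i}(\Gamma;\Q)=0$ for $n\geq i+2+4\Omega(|A|)$.
\end{theorem}
\begin{proof}
By transfer we may assume that $\Gamma=\Gamma_n(\varphi)$. If the cohomology group is nonzero, then Theorem \ref{franke} gives $\cB$ and $e$ with $\cH^e_i(\cA_\cB)^A\neq0$. By Lemmas \ref{count} and \ref{local},
\[i\geq n-1-(\ell(A)-\ell')-4\ell'\geq n-1-4\ell(A).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{general} with $A=\Z/N$ to the image of $\Gamma_{0,n}(N)$ under inverse transpose.
\end{proof}

\begin{remark}\label{cluster}
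Suppose that $A=\Z/p$ and that $\cB$ has exactly one nontrivial block $\pi$, which is ramified and has $1,n\in S(\pi)$. Then $r_0=g_\pi$ and $r_1=0$, so \eqref{raw} gives $i\geq n-3$.
\end{remark}

\section{Non-vanishing of the codimension-\texorpdfstring{$i$}{i} cohomology of \texorpdfstring{$\Gamma_{0,n}(N)$}{Hecke subgroups}}

In this section, we prove Theorem \ref{thmB}. Recall that a ramified block $\pi$ has $\pi_f^{\Z/p}\neq0$ exactly when its conductor is $p$, and that this space is then one-dimensional \cite{JPSS}. We begin with the classes attached to forms of weight $4$; compare \cite{AGM3}.

\begin{lemma}\label{weight4}
Let $f$ be a newform of weight $4$ on $\Gamma_0(p)$, let $\pi$ be the corresponding block with weights $\{1,4\}$, and let $\cC_f=\{\pi,\one_2,\one_3\}$. For $i\leq2$, the group $\cH^e_i(\cA_{\cC_f})^{\Z/p}$ is one-dimensional if $e=1$, $i\in\{1,2\}$ and the central $L$-value of $f$ is zero. It vanishes otherwise.
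\end{lemma}
\begin{proof}
There is one link, and \eqref{ses} reads
\[0\to\wt\one_{[2,3]}\times\wt\pi\to\cA_{\cC_f}\to\wt\one_3\times\wt\pi\times\wt\one_2\to0.\]
Apply Lemma \ref{kunneth} to the outer terms. In both, $\inv=2$, and the trivial segments have sign $e+1$ and level one. For $e=0$, the only cohomology is in codimension $3$. For $e=1$, the submodule contributes a line with $i=1$ and the quotient a line with $i=2$. We must decide when the connecting map between these lines is zero.

Consider the constant term $\cA_{\cC_f}\to\cA_{[2,3]}\times\wt\pi$. It is the identity on the submodule, and the connecting map of the target is bijective by Proposition \ref{trivial}(2). By (E3), the map on the quotients is induced by the operator $\pi\nm^z\times\one_2\to\one_2\times\pi\nm^z$. This operator is $r(z)\bigotimes_vR_v(z)$, where $r(z)=\Lambda(\frac12+z,\pi_0)/\Lambda(\frac32+z,\pi_0)$ and $\pi_0$ is the unitary twist of $\pi$.

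The local components of $\pi_0$ are tempered by Deligne's theorem, so each $R_v$ is holomorphic and nonzero at $0$. Each $\pi_{0,v}\times\nm^{-1/2}$ is irreducible, by \cite[Theorem 2]{Pra} and \cite[Theorem 9.7]{Zel}. Hence each $R_v(0)$ is invertible. The map on the quotients is therefore an isomorphism composed with $r(\partial)$, where $\partial$ is a derivative in the polynomial variables. Since $\partial$ is a locally nilpotent endomorphism, $r(\partial)$ acts on the line with $i=2$ by $r(0)$. So the connecting map is zero exactly when $r(0)=0$.
\end{proof}

\begin{lemma}\label{exists}
For every prime $p\geq13$, we have $c^*>0$.
\end{lemma}
\begin{proof}
All cusp forms of weight $4$ on $\Gamma_0(p)$ are new, and the root number of a newform is its Atkin--Lehner eigenvalue. It suffices to show that the Atkin--Lehner involution acts nontrivially on this space. The space is $\HH^0(X_0(p),2K+D)$, where $D$ is the sum of the two cusps and the $\eta$ elliptic points. If $g$ is the genus, then $\deg(2K+D)=4g-2+\eta\geq2g+1$. Indeed, $g\geq2$ for $p\geq23$, and $(g,\eta)=(0,4),(1,2),(1,2)$ for $p=13,17,19$. So $2K+D$ is very ample. The involution exchanges the two cusps, and hence cannot fix all sections.
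\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For (1), write $N=p_1\cdots p_\ell$ and $n=6\ell+2$. By Lemma \ref{exists}, there are newforms $f_j$ of weight $4$ and level $p_j$ with central value zero. Divide $[1,n]$ into intervals of lengths $2,4,2,\dots,4,2$. Define $\cB$ by placing trivial blocks on the intervals of length $2$ and a translate of $\cC_{f_j}$ on the $j$th interval of length $4$. By Lemma \ref{factor}, $\cA_\cB$ is the product of the corresponding $2\ell+1$ modules in decreasing order. In Lemma \ref{kunneth}, take $e=1$ and the chain in $\Z/N$ with quotients $0,\Z/p_1,0,\dots,\Z/p_\ell,0$. Each factor has a class in codimension $1$, by Proposition \ref{trivial}(2) and Lemma \ref{weight4}. Thus $\cH^1_{2\ell+1}(\cA_\cB)^{\Z/N}\neq0$. The central character is unramified, so Theorem \ref{franke} gives the claim.

For (2), let $k\in\{3,4\}$ and $n=m+k+1$ with $m\geq 1$ and $m\notin\{2,3,5\}$. Let $\pi$ be a twist, with weights $[2,k+1]$, of a representation counted by $c_k$. By Lemma \ref{factor}, the support whose only nontrivial block is $\pi$ has $\cA_\cB\cong\cA_{[k+2,n]}\times\wt\pi\times\wt\one_1$. Take $e=0$. Proposition \ref{trivial}(3), Lemma \ref{speh} and \eqref{sign} give a class of level $p$ in codimension $i=m-1+\beta(k)=n-5$. The case $k=3$ covers all $i\notin\{1,2,4\}$, and the case $k=4$ covers $i=1$ and $i=4$.
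\end{proof}

\section{The cohomology of \texorpdfstring{$\Gamma_{0,n}(p)$}{Hecke subgroups} in codimensions at most 2}

We conclude by listing the supports that contribute in codimensions $0$, $1$ and $2$.

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thmA}, we may assume that $n\leq7$. We use Theorem \ref{franke}, record a class of rank $n$ and codimension $i$ by $q^nt^i$, and work modulo $t^3$. By Proposition \ref{trivial}(2), the trivial supports contribute $q+q^2+q^2t+q^4t^2$.

By Theorem \ref{CL} and \eqref{level}, any other contributing support has exactly one nontrivial block $\pi$. This block has conductor $p$ and unramified central character, so its rank is at least $2$. Let $\cC$ consist of $\pi$ and the trivial blocks interior to it. By Lemma \ref{factor},
\[\cA_\cB\cong\cA_{I_+}\times\cA_\cC\times\cA_{I_-}\]
for possibly empty intervals $I_\pm$. In Lemma \ref{kunneth} the outer factors have level one. By Proposition \ref{trivial}(2), summing over the length of $I_\pm$ gives a factor $1+q^{1+e}t^e$ for each of them.

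It remains to sum the contributions of the $\cA_\cC$, taken up to translation. By Remark \ref{cluster}, only those of rank at most $5$ occur. If $S(\pi)$ is an interval, the contribution is given by Lemma \ref{speh} and \eqref{sign}. Otherwise $S(\pi)$ is one of the following sets.
\begin{itemize}
\item $\{1,3\}$ or $\{1,5\}$. These correspond to modular forms of odd weight, which do not exist with trivial character.
\item $\{1,4\}$. This is Lemma \ref{weight4}.
\item $\{1,3,5\}$. Here $\cA_\cC=\wt\one_4\times\wt\pi\times\wt\one_2$. For $e=1$ there is no cohomology by \eqref{sign}. For $e=0$ the first factor has sign $1$, so again there is none.
\item $\{1,2,4,5\}$. Here $\cA_\cC=\wt\pi\times\wt\one_3$, and $i\geq\beta(4)+2=3$.
\end{itemize}
The total is therefore
\begin{align*}
q+q^2+q^2t+q^4t^2&+(1+q)^2\big(c_2q^2+c_3q^3(1+t)+c_4q^4(t+t^2)+c_5q^5t^2\big)\\
&+(1+q^2t)^2\big(c_2q^2+(c_4+c^*)q^4(t+t^2)\big).
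\end{align*}
The coefficients of $q^nt^i$ for $n\geq2$ and $i\leq2$ are the entries of the table.
\end{proof}

\end{document}
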